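\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bO}{\overline{\cal O}}
\newcommand{\bB}{\overline B}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cH}{{\cal H}}
\newcommand{\E}{{\bf E}}
\newcommand{\GD}{\Gamma_{\cal D}}
\newcommand{\GL}{\Gamma_{\log}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\HT}{{\rm HT}}
\newcommand{\Loc}{{\rm Loc}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hra}{\hookrightarrow}

\begin{document}
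\title{Period morphisms for all variations of mixed Hodge structures, and global sections of exponential complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Goncharov's period morphism maps the cobar complex of framed Hodge--Tate variations to the exponential Deligne complex. We extend it to arbitrary variations of mixed Hodge structures, with arbitrary coefficients. We prove that the extended map is a quasi-isomorphism of complexes of sheaves on every complex manifold, and a quasi-isomorphism of complexes of {\it global sections} on every Stein manifold.

For Goncharov's original morphism we find the exact global condition. On a Stein manifold $X$ it computes $H^i(X,\Q_{\cal D}(n))$ for all $i\leq n$ if and only if $H^*(X,\Q)$ is a Koszul algebra.

On a smooth algebraic variety the extended map computes the Beilinson--Deligne complex in degrees $\leq n$, Zariski locally. So a regulator map to the exponential Deligne complex exists on the level of complexes in every weight, unconditionally and on the whole variety.
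\end{abstract}

\section{Introduction, main results, and examples}

\subsection{A motivation: what does the exponential complex compute?}

In \cite{G15} Goncharov resolved the sheaf $\Q(n)$ on a complex manifold by the exponential complex
\begin{equation}\label{exp}
\cO(n-1)\lra\cO^*\otimes\cO(n-2)\lra\ldots\lra\otimes^{n-1}\cO^*\otimes\cO\lra\otimes^n\cO^*_\Q .
\end{equation}
Let $\cH_\ast$ be the Hopf algebra of framed Hodge--Tate variations. His main theorem gives a map from the weight $n$ part of the cobar complex of $\cH_\ast$ to (\ref{exp}), called the {\it period morphism}. Its composition with the map to the de Rham complex vanishes in degrees $<n$, so it lifts to the Deligne complex.

The purpose of the construction is to represent regulators and Chern classes by global sections of (\ref{exp}). This raises two questions.

\vskip 2mm
{\it What do these global sections compute? Do all their cohomology classes come from periods?}
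\vskip 2mm

We show that on a Stein manifold they do, provided that all variations are allowed. Hodge--Tate variations are not enough in general.

\subsection{Exponential complexes with coefficients}

A {\it variation} on a complex manifold $X$ is a $\Q$-local system $V$ of finite rank with a finite filtration $W$ by local subsystems, and a finite filtration $F$ of $\cV:=V\otimes\cO$ by holomorphic subbundles. We require that $\nabla F^p\subset\Omega^1\otimes_\cO F^{p-1}$ and that every fibre is a mixed Hodge structure. No polarisation is assumed unless we say so.

Variations form an abelian category $\Var(X)$, on which the functors $V\mapsto F^pW_k\cV$ are exact. The subcategory $\HT(X)$ consists of those $V$ for which $\gr^WV$ is a sum of constant variations $\Q(k)$. The category of $\Q$-local systems of finite rank is denoted by $\Loc(X)$. Unmarked tensor products are over $\Q$. Put $\bO:=\cO/\Q$.

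\begin{definition}
The exponential complex $\E(V)$ of a local system $V$ is the complex of sheaves
$$
\E^k(V):=V\otimes\bO^{\otimes k}\otimes\cO,\qquad k\geq0,
$$
$$
d(v\otimes a_1\otimes\ldots\otimes a_k\otimes b):=v\otimes a_1\otimes\ldots\otimes a_k\otimes b\otimes1 .
$$
\end{definition}

It is a resolution of $V$, obtained by splicing tensor multiples of $0\to\Q\to\cO\to\bO\to0$. The function $\exp(2\pi i\,\cdot)$ identifies $\bO$ with $\cO^*_\Q$, and the truncation $\tau_{\leq n}\E(\Q(n))$ with (\ref{exp}).

Let $\DR(V):=V\otimes\Omega^\bullet$, with $F^p\DR^k(V):=F^{p-k}\cV\otimes_\cO\Omega^k$. There is a map of complexes
$$
\Omega:\E(V)\lra\DR(V),\qquad v\otimes a_1\otimes\ldots\otimes a_k\otimes b\longmapsto v\otimes b\,da_k\wedge\ldots\wedge da_1 .
$$

\begin{definition}
The exponential Deligne complex of a variation $V$ is
$$
\GD(V):={\rm Cone}\Bigl(\E(W_0V)\oplus F^0\DR(W_0V)\xrightarrow{(\Omega,\,-{\rm Id})}\DR(W_0V)\Bigr)[-1].
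$$
Its hypercohomology is the analytic Deligne cohomology $H^*_{\cal D}(X,V)$.
\end{definition}

For $V=\Q(n)$ with $n\geq0$ it is quasi-isomorphic to the Deligne complex $\Q_{\cal D}(n)$.

\subsection{Period morphisms}

Let $X$ be a connected Stein manifold. In Section \ref{s2} we define a {\it cobar complex} $C(X;V)$. Its degree $k$ part is spanned by symbols $[\mu;v_0,\ldots,v_k]$, where
$$
\mu:M_0\otimes\ldots\otimes M_k\lra W_0V
$$
is a morphism of variations and $v_j$ is a global section of $F^0W_0(M_j\otimes\cO)$. The differential appends the section $1$ of $\Q(0)$. We set
\begin{equation}\label{P}
P[\mu;v_0,\ldots,v_k]:=\sum\mu(\gamma_0\otimes\ldots\otimes\gamma_k)\otimes\langle\gamma_0^\vee,v_0\rangle\otimes\ldots\otimes\langle\gamma_k^\vee,v_k\rangle .
\end{equation}
Here $\gamma_j$ runs over a local flat rational basis of $M_j$, and $\gamma_j^\vee$ is the dual basis. The sum is independent of the bases, so it is a single-valued section of $\E^k(W_0V)$.

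\begin{theorem}\label{A}
Let $V$ be a variation on a connected Stein manifold $X$.
\begin{enumerate}
\item The complex $C(X;V)$ computes $\Ext^*_{\Var(X)}(\Q(0),V)$. Formula (\ref{P}) defines a map of complexes, and $\Omega\circ P$ takes values in $F^0\DR(W_0V)$. On framed Hodge--Tate variations $P$ is Goncharov's period morphism, up to signs depending only on the degree.
\item The resulting map
\begin{equation}\label{PD}
(P,\ \Omega\circ P,\ 0):C(X;V)\lra\Gamma(X,\GD(V))
\end{equation}
is a quasi-isomorphism.
\end{enumerate}
Consequently, on any complex manifold the sheafification of (\ref{PD}) is a quasi-isomorphism.
\end{theorem}

The target of (\ref{PD}) is the complex of underived global sections. No condition is imposed on the topology of $X$. The topology enters only when we pass to hypercohomology.

\begin{corollary}\label{A1}
On a connected Stein manifold, $\Ext^*_{\Var(X)}(\Q(0),V)\to H^*_{\cal D}(X,V)$ is bijective for all variations $V$ if and only if $\Ext^*_{\Loc(X)}(\Q,L)\to H^*(X,L)$ is bijective for all local systems $L$.
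\end{corollary}

\paragraph{Examples.} 1. Let $M$ be the first homology of a family of elliptic curves, and $\mu:M\otimes M\to\Q(1)$ the intersection pairing. Let $v$ be a section of $F^0$, with coordinates $(a,b)$ in a flat symplectic basis. Then
$$
P[\mu;v,v]=2\pi i\otimes(a\otimes b-b\otimes a),\qquad\Omega P[\mu;v,v]=2\pi i\,(b\,da-a\,db).
$$

2. Part 2 of Theorem \ref{A} has no analogue on a compact curve of positive genus. There $\Ext^1(\Q(0),\Q(0))=H^1(X,\Q)$, while
$$
H^1\Gamma(X,\GD(\Q(0)))={\rm Ker}\bigl(H^1(X,\Q)\to H^1(X,\cO)\bigr)=0 .
$$

\subsection{Hodge--Tate variations and polarisable variations}

A connected graded algebra $A$ is {\it Koszul} if $\Tor_p^A(\Q,\Q)$ is concentrated in internal degree $p$ for every $p$. Let $\cH_\ast(X)$ be the Hopf algebra of framed objects of $\HT(X)$.

\begin{theorem}\label{B}
For a connected Stein manifold $X$ the following are equivalent.
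\begin{enumerate}
\item For all $0\leq i\leq n$, Goncharov's period morphism induces an isomorphism
$$
H^i\bigl(\mbox{the weight $n$ cobar complex of $\cH_\ast(X)$}\bigr)\lra H^i(X,\Q_{\cal D}(n)).
$$
\item The algebra $H^*(X,\Q)$ is Koszul.
\end{enumerate}
\end{theorem}

The weight $n$ cobar complex is zero in degrees $>n$, so this is the whole possible range. The conditions hold for open Riemann surfaces and for $(\C^*)^d$. They fail for $SL_2(\C)$.

\begin{theorem}\label{C}
In the category of germs of graded-polarisable variations at a point $x$ of a complex manifold,
$$
\Ext^i(\Q(0),V)={\rm Im}\Bigl(H^i\bigl(\GD(W_{-i}V)_x\bigr)\lra H^i\bigl(\GD(W_{1-i}V)_x\bigr)\Bigr).
$$
If $V$ is pure of weight $w$, the period morphism on the cobar complex of this category is bijective on cohomology in degrees $\leq-w$, and that complex has no higher cohomology. For $V=\Q(n)$ with $n\geq0$ it is a quasi-isomorphism.
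\end{theorem}

\subsection{Regulator maps and Chern classes}

Now let $X$ be a smooth complex algebraic variety, and $\pi$ the map from its classical site to its Zariski site. For a Zariski open $U$, let $\Omega^n_{\log}(U)$ be the space of holomorphic $n$-forms with logarithmic poles on a normal crossing compactification. Put
$$
\GL(n):=\tau_{\leq n}\,{\rm Cone}\Bigl(\pi_*\E(\Q(n))\oplus\Omega^n_{\log}[-n]\lra\pi_*\Omega^\bullet\Bigr)[-1]\ \subset\ \pi_*\GD(\Q(n)),
$$
where the truncation is applied after the shift. Let $\Q_{\cal DB}(n)$ be the complex of Zariski sheaves computing Beilinson--Deligne cohomology. Let $C_{\rm ad}(n)$ be the Zariski sheafification of the cobar complex of $\Q(n)$ built from admissible graded-polarisable variations on affine open sets.

\begin{theorem}\label{D}
For every local system $V$ on $X$, the map $\pi_*\E(V)\to{\rm R}\pi_*V$ is a quasi-isomorphism. For every $n\geq1$, the period morphism and the natural map
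$$
\tau_{\leq n}C_{\rm ad}(n)\lra\GL(n)\lra\tau_{\leq n}\Q_{\cal DB}(n)
$$
are quasi-isomorphisms of complexes of Zariski sheaves on $X$.
\end{theorem}

In \cite{G15} a regulator map to the exponential Deligne complex is obtained at the generic point. Beyond small weights it rests on an assumption about a motivic Hopf algebra. Universal Chern cocycles are obtained there for $n\leq4$ on a generic part of $BGL_N$, and the question of extending them to all of $BGL_N$ is raised.

We use the simplicial model $(GL_N^p)_{p\geq0}$ of $BGL_N$. By a {\it generic part} we mean a system of dense affine open sets $U_p\subset GL_N^p$ stable under the face maps.

\begin{corollary}\label{D1}
\begin{enumerate}
\item For every $n$, Beilinson's regulator is induced by a map of complexes of Zariski sheaves on $X$, from a complex quasi-isomorphic to the motivic complex $\Q_{\cal M}(n)$ to $\GL(n)$.
\item For all $n$ and $N$, the universal Chern class $c_n^{\cal D}$ is represented on a generic part of $BGL_N$ by a cocycle of global sections of $\GL(n)$ which is the period of a cobar cocycle.
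\item If $2\leq n\leq N$, no cocycle of global sections of the exponential complex on the whole of $BGL_N$ represents $c_n$.
\end{enumerate}
\end{corollary}

Parts 1 and 2 are existence statements. We do not give closed formulas in polylogarithms. We also prove no global version of Theorem \ref{C}.

\paragraph{Earlier work.}
Goncharov and Zhu \cite{GZ} showed that the sheafified Hodge--Tate cobar complex is a model for Deligne cohomology. A related real statement follows from Positselski's theorem that closed forms on a disk form a Koszul algebra \cite{P10}. So we claim no novelty for the local Hodge--Tate case. A link between Koszulity and Ext groups in filtered categories is developed in \cite{P11}.

When $X$ is a point, the Ext groups in Theorems \ref{A} and \ref{C} are those of Carlson \cite{C} and Beilinson \cite{B86}. For admissible variations on algebraic varieties, Ext groups were compared with Beilinson--Deligne cohomology by Carlson and Hain \cite{CH} and by Hain \cite{H15}. The latter proves an isomorphism in degrees $\leq1$, and in all degrees on affine curves. See also \cite{A}.

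Lemma \ref{artin} adapts arguments of Beilinson \cite{B87} and of Katzarkov, Pantev and To\"en \cite{KPT}. What Theorem \ref{D} adds to them is the identification with the exponential complex by the period morphism. The idea of obtaining cocycles by shrinking to a generic part goes back to Hain \cite{H96}.

\paragraph{Organisation of the paper.}
Section \ref{s2} constructs the period morphism. Section \ref{s3} completes the proof of Theorem \ref{A}. Section \ref{s4} proves Theorems \ref{B} and \ref{C}. Section \ref{s5} treats algebraic varieties.

\section{Construction of period morphisms}\label{s2}

\subsection{The cobar complex of a category of variations}

Let $X$ be a connected Stein manifold. Let $\cT\subset\Var(X)$ be a full subcategory containing $\Q(0)$ and closed under subquotients, sums, tensor products and duals. The constructions below pass to categories of germs by taking direct limits over neighbourhoods.

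\paragraph{Homological background.}
Objects of $\cT$ have finite length. The category ${\rm Ind}\,\cT$ has enough injectives, and an ind-object $I$ is injective as soon as $\Hom(-,I)$ is exact on $\cT$. Ext groups between objects of $\cT$ are the same in $\cT$ and in ${\rm Ind}\,\cT$; see \cite[Chapter 15]{KS}. {\it All functors on $\cT$, including cohomology groups, are extended to ind-objects by direct limits.}

Call an additive functor $T$ {\it effaceable} if every element of every $T(V)$ is killed by some monomorphism $V\hra V'$ in $\cT$. This is equivalent to the vanishing of $T$ on injective ind-objects. We use Grothendieck's criterion \cite[2.2.1]{Gr} in the following form.

\begin{lemma}\label{delta}
A $\delta$-functor which is effaceable in positive degrees is universal: a morphism from it to another $\delta$-functor exists, and is unique, once it is given in degree $0$. In particular, if $T^0=\Hom(\Q(0),-)$, there is a unique morphism $\Ext^\bullet(\Q(0),-)\to T^\bullet$ extending the identity. It is an isomorphism if and only if $T^i$ is effaceable for all $i\geq1$.
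\end{lemma}

\paragraph{Framings.}
A {\it framing functor} is an exact subfunctor $\varphi$ of $V\mapsto\Gamma(X,F^0W_0\cV)$ which contains $\Hom(\Q(0),V)$. By Cartan's Theorem B the whole functor is exact. We use the whole functor unless another one is specified.

The next construction is the usual one of matrix coefficients; compare \cite{D90}. Since $\varphi$ is left exact, the pairs $(M,v)$ with $M\in\cT$ and $v\in\varphi(M)$ form a cofiltered category. Put
$$
B:=\varinjlim_{(M,v)}M^\vee\in{\rm Ind}\,\cT,\qquad\mbox{so that}\qquad\Hom(N,B)=\varphi(N^\vee).
$$
For any ind-object $N$ the functor $\Hom(-,N\otimes B)=\varphi((-)^\vee\otimes N)$ is exact on $\cT$. Hence $N\otimes B$ is injective. Since $\varphi(M)=\varphi(W_0M)$, the weights of $B$ are $\geq0$.

The maps of sheaves $M^\vee\to\cO$, $\gamma\mapsto\langle\gamma,v\rangle$, are compatible with each other. They give a map of sheaves
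$$
{\rm per}:B\lra\cO .
$$
The pair $(\Q(0),1)$ gives a morphism $\Q(0)\to B$ with ${\rm per}(1)=1$. Let $\bB$ be its cokernel. Splicing as for $\E(V)$, we get an injective resolution
$$
I^k(V):=V\otimes\bB^{\otimes k}\otimes B
$$
of $V$, which is exact in $V$.

\begin{definition}
The cobar complex of $\cT$ with coefficients in $V$ is $C(V):=\Hom(\Q(0),I^\bullet(V))$. For $\cT=\Var(X)$ it is denoted by $C(X;V)$.
\end{definition}

It is exact in $V$ and computes $\Ext^*_\cT(\Q(0),V)$. By weights, $C(V)=C(W_0V)$.

The surjection $V\otimes B^{\otimes(k+1)}\to I^k(V)$ splits, because its kernel has the form $N\otimes B$. So every cochain comes from a morphism $\Q(0)\to W_0V\otimes M_0^\vee\otimes\ldots\otimes M_k^\vee$, for some pairs $(M_j,v_j)$. This is the symbol $[\mu;v_0,\ldots,v_k]$.

\subsection{Proof of part 1 of Theorem \ref{A}}

\paragraph{Step 1. The map $P$.}
Since ${\rm per}(1)=1$, applying ${\rm per}$ to each factor gives a map of complexes of sheaves $I^\bullet(W_0V)\to\E(W_0V)$. Its restriction to $C(V)$ is (\ref{P}).

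\paragraph{Step 2. The Hodge filtration.}
We have $v_j=\sum\gamma_j\otimes\langle\gamma_j^\vee,v_j\rangle$ and $\nabla v_j=\sum\gamma_j\otimes d\langle\gamma_j^\vee,v_j\rangle$. Therefore
\begin{equation}\label{griff}
\Omega P[\mu;v_0,\ldots,v_k]=(-1)^{k(k-1)/2}\,\mu(\nabla v_0\wedge\ldots\wedge\nabla v_{k-1}\otimes v_k).
\end{equation}
By Griffiths transversality this is a $k$-form with values in $F^{-k}W_0\cV$. So it lies in $F^0\DR(W_0V)$.

\paragraph{Step 3. Hodge--Tate variations.}
For $V\in\HT(X)$ the projection $F^0W_0\cV\to\gr^W_0\cV$ is an isomorphism. So $\varphi(V):=\Hom(\Q(0),\gr^W_0V)$ is a framing functor on $\HT(X)$. Its cobar complex maps to $C(X;V)$, symbol to symbol, compatibly with $P$.

The fibre functor $\gr^W$ identifies $\HT(X)$ with the graded representations of $U:={\rm Spec}\,\cH_\ast(X)$. It identifies $B$ with the regular representation $\cH_\ast(X)$, so that
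\begin{equation}\label{grB}
\gr^W_{2m}B=\cH_m(X)\otimes\Q(-m).
\end{equation}
Thus $C(\Q(n))$ is the weight $n$ part of the normalised complex of homogeneous cochains of $U$. The standard isomorphism with the reduced cobar complex sends $h_1\otimes\ldots\otimes h_k$, up to a sign depending on $k$, to
\begin{equation}\label{hom}
h_1(g_0^{-1}g_1)\cdot\ldots\cdot h_k(g_{k-1}^{-1}g_k).
\end{equation}

Let $h$ be the matrix coefficient $(f^n,M,v_0)$. Then $h(g_0^{-1}g_1)$ is the symbol $[\mu;f^n,v_0]$, where $\mu:M^\vee(n)\otimes M\to\Q(n)$ is the evaluation. Its image under ${\rm per}\otimes{\rm per}$ is
$$
(2\pi i)^n\otimes\sum_\gamma\frac{\langle f^n,\gamma\rangle}{(2\pi i)^n}\otimes\langle\gamma^\vee,v_0\rangle .
$$
The sum is the big period $\langle f^n|{\cal M}\otimes{\cal M}^{-1}|v_0\rangle$ of \cite[Section 2.2]{G15}, where ${\cal M}$ is the normalised period matrix.

The product in $B$ comes from the tensor product of pairs $(M,v)$, so ${\rm per}$ is multiplicative. Hence the period of (\ref{hom}) is obtained by writing the big periods of $h_1,\ldots,h_k$ in a row and multiplying adjacent factors. This is the definition of the period morphism in \cite[Section 2.3]{G15}. \qed

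\section{Global sections on Stein manifolds}\label{s3}

In this section $X$ is a connected Stein manifold.

\subsection{Global sections of the exponential complex}

\begin{proposition}\label{sections}
The functor $V\mapsto\Gamma(X,\E(V))$ is exact on $\Loc(X)$, and
$$
H^i\Gamma(X,\E(V))=\Ext^i_{\Loc(X)}(\Q,V).
$$
\end{proposition}

\begin{proof}
The sheaves $V$, $\cO$ and $\bO$ have unique continuation: a section over a connected open set vanishes if one of its germs does. Let $s$ be a global section of a tensor product ${\cal S}_1\otimes\ldots\otimes{\cal S}_r$ of such sheaves. For each point $x$, let $L_{j,x}\subset{\cal S}_{j,x}$ be the smallest subspaces with $s_x\in\bigotimes_jL_{j,x}$. They are finite dimensional.

Choose bases of the $L_{j,x}$ and expand $s_x$ in them. The bases extend to a connected neighbourhood of $x$ on which the same expansion holds. By unique continuation they stay linearly independent at each point $y$ of this neighbourhood. The coefficients of the expansion are unchanged, so they are bases of the $L_{j,y}$. Thus the $L_j$ are local subsystems of finite rank in the ${\cal S}_j$.

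Let $J\subset\cO$ be the union of all local subsystems of finite rank, viewed as an object of ${\rm Ind}\,\Loc(X)$. The preimage in $\cO$ of a local subsystem of $\bO$ is a local system. So we have shown that
$$
\Gamma(X,\E^k(V))=\Hom\bigl(\Q,\ V\otimes(J/\Q)^{\otimes k}\otimes J\bigr).
$$

By unique continuation again, the image of a local system $N$ in $\cO$ is a local system. Hence $\Hom(N,J)=\Gamma(X,N^\vee\otimes\cO)$. This is exact in $N$ by Theorem B. As for $B$, it follows that the tensor product of $J$ with any ind-object is injective. So $V\otimes(J/\Q)^{\otimes\bullet}\otimes J$ is an injective resolution of $V$, exact in $V$.
\end{proof}

For a variation $V$ put
$$
S^i(V):=H^i\Gamma(X,\E(W_0V)),\qquad G^i(V):=H^i\Gamma(X,\DR(W_0V)/F^0),
$$
and $T^i(V):=H^i\Gamma(X,\GD(V))$. By Proposition \ref{sections} and Theorem B these are $\delta$-functors. We have $T^0(V)=\Hom(\Q(0),V)$, and there is an exact sequence
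\begin{equation}\label{les}
S^{i-1}(V)\lra G^{i-1}(V)\lra T^i(V)\lra S^i(V)\lra G^i(V).
\end{equation}

\subsection{Killing the de Rham cohomology}

\paragraph{The extension attached to a horizontal section.}
Let $\nu\in\Gamma(X,W_0\cV)$ satisfy $\nabla\nu\in\Omega^1\otimes_\cO F^{-1}\cV$. Put $V_\nu:=V\oplus\Q e$ as a filtered local system, with $e$ of weight $0$. Define
$$
F^p\cV_\nu:=F^p\cV\quad(p>0),\qquad F^p\cV_\nu:=F^p\cV\oplus\cO\cdot(e-\nu)\quad(p\leq0).
$$
Griffiths transversality holds by the condition on $\nu$. Only the graded piece $\gr_0^W$ differs from that of $V$. It is a strict extension of $\Q(0)$ by $\gr^W_0V$, so by the five lemma $F$ and $\overline F$ are opposed on it. Thus $V_\nu$ is a variation, and it is an extension of $\Q(0)$ by $V$.

The next lemma uses a version of the logarithm sheaf, built on coordinate functions.

\begin{lemma}\label{log}
For $j\geq1$ the functor $G^j$ is effaceable on $\Var(X)$, and also on $\HT(X)$.
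\end{lemma}

\begin{proof}
The complex $\DR/F^0$ is the union of the subcomplexes $F^p/F^0$ with $p<0$. Since effaceability means vanishing on injectives, it suffices to efface the functors
\begin{equation}\label{grF}
V\longmapsto H^j\Gamma\bigl(X,\gr_F^p\DR(W_0V)\bigr),\qquad p<0,\quad j\geq1 .
\end{equation}
The differential $\theta$ of $\gr_F\DR$ is $\cO$-linear. By Theorem B, the group (\ref{grF}) is the space of sections of the $j$-th cohomology sheaf.

Choose a holomorphic embedding $(z_1,\ldots,z_m):X\hra\C^m$. In the case of $\Var(X)$, let $H$ be a constant Hodge structure of rank two and type $(-1,1),(1,-1)$. In the case of $\HT(X)$, let $H:=\Q(1)$. Choose $h\in F^{-1}H_\C$ outside $F^0$. Let $h_1,\ldots,h_m$ be its copies in $H^{\oplus m}$. Put
$$
K:=(H^{\oplus m})_\nu,\qquad\nu:=\sum z_ah_a,\qquad L_r:={\rm Sym}^r(K^\vee).
$$
The inclusion $\Q(0)\subset K^\vee$ gives $\Q(0)\subset L_r$, and hence $V\hra V\otimes L_r$.

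In the first case $L_r$ is pure of weight $0$, so $W_0(V\otimes L_r)=W_0V\otimes L_r$. In the second case $W_0$ has no effect on (\ref{grF}). So it is enough to prove the following claim.

\vskip 2mm
{\it For $r=2\,{\rm rk}\,V$, the map $\gr_F\DR(V)\to\gr_F\DR(V\otimes L_r)$ is zero on the cohomology sheaves of positive degree.}
\vskip 2mm

The sections $e-\nu$ and $h_a$, together with a constant basis of $F^0H_\C^{\oplus m}$, form a basis of $K\otimes\cO$ adapted to $F$. In the dual basis, the element dual to $e-\nu$ is $1\in\Q(0)$. The element $u_a$ dual to $h_a$ lies in $F^1$ and satisfies $\nabla u_a=dz_a\cdot1$.

The claim is local, so we may assume that $z_1,\ldots,z_d$ are coordinates. Write $\theta=\sum_{a\leq d}dz_a\,\theta_a$ on $\gr_F\cV$. The $\theta_a$ commute, and any product of ${\rm rk}\,V$ of them is zero. Polynomials in $u_1,\ldots,u_d$ with coefficients in $\gr_F\DR(V)$ form a complex with the differential
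$$
\sum_{a\leq d}dz_a\Bigl(\theta_a+\frac{\partial}{\partial u_a}\Bigr)=e^{-\Theta}\circ\partial\circ e^{\Theta},\qquad\partial:=\sum_{a\leq d}dz_a\frac{\partial}{\partial u_a},\quad\Theta:=\sum_{a\leq d}u_a\theta_a .
$$
Those of degree $\leq r$ form a subcomplex of $\gr_F\DR(V\otimes L_r)$.

Let $\xi$ be a cocycle of positive degree in $\gr_F\DR(V)$. Then $e^\Theta\xi$ is $\partial$-closed, and its degree in $u$ is $<{\rm rk}\,V$. The polynomial Poincar\'e lemma gives $e^\Theta\xi=\partial\eta$, with $\eta$ of degree $\leq{\rm rk}\,V$. So $\xi$ is the differential of $e^{-\Theta}\eta$, which has degree $\leq r$.
\end{proof}

\subsection{Proof of part 2 of Theorem \ref{A}}

The map (\ref{PD}) induces a morphism of $\delta$-functors which is the identity in degree $0$. By Lemma \ref{delta} we must show that $T^i(I)=0$ for $i\geq1$ and $I$ injective.

Give $J$ the Hodge type $(0,0)$. Then $W_0(V\otimes J)=W_0V\otimes J$ is injective in ${\rm Ind}\,\Loc(X)$. By Proposition \ref{sections}, the embedding $V\hra V\otimes J$ kills $S^i$ for $i\geq1$. So $S^i(I)=0$ for $i\geq1$. By Lemma \ref{log} and (\ref{les}) we get
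$$
T^i(I)=0\quad(i\geq2),\qquad T^1(I)={\rm Coker}\bigl(S^0(I)\to G^0(I)\bigr).
$$

An element of $G^0(V)$ lifts to a section $\nu$ of $W_0\cV$ with $\nabla\nu\in\Omega^1\otimes_\cO F^{-1}\cV$. In $V_\nu$ we have $\nu\equiv e$ modulo $F^0$, and $e\in S^0(V_\nu)$. So the cokernel is effaceable, and $T^1(I)=0$.

The statement about sheaves follows by applying this to small balls. \qed

\paragraph{Proof of Corollary \ref{A1}.}
Hypercohomology satisfies the sequence (\ref{les}) with $S^i(V)$ replaced by $H^i(X,W_0V)$ and with the same $G^i$. Proposition \ref{sections} and the five lemma give one implication. For the other, take $V$ of type $(0,0)$, so that $G^*(V)=0$. \qed

\vskip 2mm
Since $\Ext^i_{\Loc(X)}(\Q,L)=H^i(X,L)$ for $i\leq1$, the same comparison shows that on every connected Stein manifold
\begin{equation}\label{ext1}
H^1_{\cal D}(X,V)=\Ext^1_{\Var(X)}(\Q(0),V).
\end{equation}

\section{Polarisable variations and Hodge--Tate variations}\label{s4}

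\subsection{Truncation by weights}

We treat two cases together.
\begin{itemize}
\item $\cT$ is the category of germs of graded-polarisable variations at $x$, $c:=1$, and $D(V):=\GD(V)_x$.
\item $\cT=\HT(X)$ with $X$ connected Stein, $c:=2$, and $D(V)$ is the complex of global sections of the Godement resolution of $\GD(V)$.
\end{itemize}
In both cases the weights are multiples of $c$, pure objects are semisimple, and $D$ is an exact functor. In this section $T^i(V)$ denotes $H^iD(V)$.

Following Deligne's d\'ecalage \cite{D71}, consider the subcomplex
$$
\widetilde D^i(V):=\bigl\{y\in D^i(W_{-ci}V)\ :\ dy\in D^{i+1}(W_{-c(i+1)}V)\bigr\}.
$$
The space $\widetilde D^i(V)$ is an extension of the $i$-cocycles of $D(\gr^W_{-ci}V)$ by $D^i(W_{-c(i+1)}V)$. The functor $\gr^W$ takes exact sequences to split ones, so $\widetilde D$ is exact. Its cohomology is therefore a $\delta$-functor:
$$
\widetilde T^i(V)={\rm Im}\bigl(T^i(W_{-ci}V)\lra T^i(W_{-c(i-1)}V)\bigr),\qquad\widetilde T^0(V)=\Hom(\Q(0),V).
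$$
If $V$ is pure of weight $-cr$, then $\widetilde T^i(V)=T^i(V)$ for $i\leq r$, and $\widetilde T^i(V)=0$ for $i>r$.

By the uniqueness in Lemma \ref{delta}, the period morphism induces the composition
\begin{equation}\label{fact}
\Ext^i_\cT(\Q(0),V)\lra\widetilde T^i(V)\lra T^i(V).
\end{equation}
So we have to decide whether $\widetilde T^i$ is effaceable. The following condition is sufficient.

\vskip 2mm
$(*)_i$ {\it If $N\in\cT$ has weights $\leq-ci$, then each $t\in T^i(N)$ is killed by an embedding $N\hra N'$, where $N'\in\cT$ has weights $\leq-c(i-1)$.}
\vskip 2mm

Indeed, apply it to $N=W_{-ci}V$ and embed $V$ in the push-out $V\oplus_NN'$.

Condition $(*)_1$ always holds. By (\ref{ext1}), $t$ is the class of an extension $N'$ of $\Q(0)$ by $N$. This extension kills $t$. It belongs to $\cT$, since $\gr^WN'=\gr^WN\oplus\Q(0)$.

\subsection{Proof of Theorem \ref{C}}

By a {\it filtered flat bundle} we mean a holomorphic flat bundle with a finite filtration by subbundles satisfying Griffiths transversality.

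\begin{lemma}\label{pol}
Let $M$ be a germ of a filtered flat bundle at $x$, and $w$ an integer. There is a germ of a polarisable variation $H$, pure of weight $w$, such that $M$ is a direct summand of the filtered flat bundle $H\otimes\cO$.
\end{lemma}

\begin{proof}
Filter $M^\vee$ by $F^pM^\vee:=(F^{w+1-p}M)^\perp$. It is a filtered flat bundle. The form
$$
Q\bigl((m,f),(m',f')\bigr):=f'(m)+(-1)^wf(m')
$$
on $M\oplus M^\vee$ is flat, nondegenerate and $(-1)^w$-symmetric. It satisfies $(F^p)^\perp=F^{w+1-p}$ at every point.

Choose a basis of the fibre $M_x$ adapted to $F$. It decomposes the fibre of $M\oplus M^\vee$ into an orthogonal sum of hyperbolic planes. Each plane is spanned by isotropic vectors of Hodge degrees $p$ and $w-p$. Such a filtered plane is isomorphic to the complexification of a polarised rational Hodge structure of rank two and type $(p,w-p),(w-p,p)$.

This gives a rational structure on the fibre at $x$, which we extend flatly. The second bilinear relation holds at $x$. It is an open condition, so it holds near $x$.
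\end{proof}

We now verify $(*)_i$ for $i\geq2$. On germs $T^i=G^{i-1}$. For a variation of weights $\leq0$ this group depends only on the filtered flat bundle.

By Lemma \ref{log}, $t$ is killed by an embedding $N\hra N_1$ into a variation which need not be polarisable. We may assume $N_1=W_0N_1$. Apply Lemma \ref{pol} to $M:=(N_1/N)\otimes\cO$ and $w:=1-i$. We get a strict exact sequence of filtered flat bundles
$$
0\lra N\otimes\cO\lra(N_1\otimes\cO)\oplus M^\vee\lra H\otimes\cO\lra0 .
$$
Choose a flat splitting, ignoring $F$. Use it to give the middle term the rational structure and the weight filtration of $N\oplus H$.

The weights of $N$ are $<w$. So we obtain a variation $N'$ with $\gr^WN'=\gr^WN\oplus H$. It is graded-polarisable, of weights $\leq1-i$. The embedding $N\hra N'$ factors through $N_1$ on the level of filtered flat bundles, so it kills $t$.

By Lemma \ref{delta} the first map in (\ref{fact}) is an isomorphism. For the last assertion of the theorem, note that $\Q_{\cal D}(n)$ has no cohomology sheaves in degrees $>n$. \qed

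\subsection{Proof of Theorem \ref{B}}

Let $\cT=\HT(X)$ and $A:=H^*(X,\Q)$. Take $B$ as in (\ref{grB}) and put $B_m:=W_{2m}B$. Then $B_m=0$ for $m<0$, and $B_0=\Q(0)$. Consider the conditions
$$
(a^i_m):\qquad\mbox{the map }H^i(X,B_m)\lra H^i(X,B_{m+1})\mbox{ is zero.}
$$

\paragraph{Step 1. Reduction to Betti cohomology.}
{\it The conditions $(a^1_m)$ always hold. Condition 1 of Theorem \ref{B} holds if and only if $(a^i_m)$ holds for all $i\geq1$ and all $m$.}

Condition 1 says that the first map in (\ref{fact}) is bijective for all $\Q(n)$. By the five lemma it is then bijective for all $V$. By Lemma \ref{delta}, this is equivalent to
$$
\widetilde T^i(B(n))=0\qquad\mbox{for all $i\geq1$ and all $n$}.
$$
Here we use that $V$ embeds in $V\otimes B$, which is an iterated extension of the injectives $B(n)$.

For a Hodge--Tate variation, $\cV=F^{-k}\cV\oplus W_{-2k-2}\cV$. So the degree $k$ term of $\DR(V)/F^0$ depends only on $W_{-2k-2}V$, and $G^j(W_{-2j}V)=G^j(V)$. By Lemma \ref{log}, $G^j(W_{-2j}I)=0$ for $I$ injective and $j\geq1$.

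Now use the hypercohomology version of (\ref{les}). It shows that
$$
T^i(W_{-2i}I)\lra H^i(X,W_{-2i}I)\quad\mbox{is surjective for }i\geq1,
$$
$$
T^i(W_{2-2i}I)\lra H^i(X,W_{2-2i}I)\quad\mbox{is injective for }i\geq2 .
$$
Take $I=B(m+i)$. Then $\widetilde T^i(I)$ maps onto the image of the map in $(a^i_m)$, bijectively if $i\geq2$. Finally, $\widetilde T^1(I)=0$ by $(*)_1$. This proves the claim.

\paragraph{Step 2. A linear complex of free $A$-modules.}
Suppressing Tate twists, put
$$
K_m:=H^*(X,B_m/B_{m-1})=\cH_m(X)\otimes A .
$$
This is a free right $A$-module. We place its part $K_m^i:=\cH_m(X)\otimes A^i$ in internal degree $m+i$. Let $\delta:K^i_m\to H^{i+1}(X,B_{m-1})$ be the connecting map. Composing it with the projection to $K^{i+1}_{m-1}$, we get a complex of graded $A$-modules
$$
\ldots\lra K_2\lra K_1\lra K_0=A .
$$
Let $(b^i_m)$ be the statement that this complex is exact at $K^i_m$. We claim that for $i\geq1$
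\begin{equation}\label{imp}
(a^{i+1}_{m-2})\mbox{ and }(a^i_m)\ \Longrightarrow\ (b^i_m),\qquad\quad(b^i_m)\mbox{ and }(a^i_{m-1})\ \Longrightarrow\ (a^i_m).
\end{equation}

For the first implication, let $\xi\in K^i_m$ be a cycle. Then $\delta\xi$ comes from $H^{i+1}(X,B_{m-2})$, so it is zero. Hence $\xi$ lifts to $H^i(X,B_m)$. The lift dies in $B_{m+1}$, so it equals $\delta\eta$ for some $\eta$. Thus $\xi$ is the boundary of $\eta$.

For the second, let $y\in H^i(X,B_m)$. Its image in $K^i_m$ is a cycle, and hence the boundary of some $\eta$. Then $y-\delta\eta$ comes from $H^i(X,B_{m-1})$, so it is zero. Thus $y=\delta\eta$ dies in $B_{m+1}$.

Let $K'$ be either $K$ or the subcomplex $K_m\to\ldots\to K_0$. There is a spectral sequence
\begin{equation}\label{ss}
E^2_{p,j}=\Tor^A_p(H_j(K'),\Q)\ \Longrightarrow\ H_{p+j}(K'\otimes_A\Q),\qquad d^r:E^r_{p,j}\to E^r_{p-r,\,j+r-1}.
\end{equation}
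Its abutment in total degree $s$ lies in internal degree $s$. If $(b^i_j)$ holds for all $i\geq1$, then $H_j(K)$ is a sum of copies of $\Q$ placed in internal degree $j$.

\paragraph{Step 3. Condition 2 implies condition 1.}
Let $A$ be Koszul. We prove $(a^i_m)$ and $(b^i_m)$ for all $i\geq1$ by induction on $m$. Both are trivial for $m<0$. By Step 1, the induction hypothesis and (\ref{imp}), condition $(b^1_m)$ holds.

Let $Z\subset K_m$ be the module of cycles. Apply (\ref{ss}) to $K_m\to\ldots\to K_0$. Its term $E^2_{0,m}$ is $Z\otimes_A\Q$. The differentials arriving there start from subquotients of $\Tor^A_r(H_{m-r+1}(K),\Q)$ with $r\geq2$. By induction and Koszulity these lie in internal degree $m+1$. No differential leaves $E_{0,m}$, and $E^\infty_{0,m}$ lies in internal degree $m$. So $Z$ is generated in internal degrees $m$ and $m+1$.

The algebra $A$ is generated by $A^1$. Hence the part of $Z$ of degree $>m$ is generated by its part of degree $m+1$. That part consists of boundaries, by $(b^1_m)$. So $(b^i_m)$ holds for all $i\geq1$, and (\ref{imp}) gives $(a^i_m)$.

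\paragraph{Step 4. Condition 1 implies condition 2.}
By Step 1 and (\ref{imp}), $(b^i_m)$ holds for all $i\geq1$ and all $m$. In particular $H_0(K)=\Q$.

Suppose that $p$ is minimal such that $\Tor^A_p(\Q,\Q)$ has a nonzero element of internal degree $q\neq p$. Then $q>p$. Regard it as an element of $E^2_{p,0}$ in (\ref{ss}) for $K$. No differential arrives at this term. By the minimality of $p$, the differentials leaving it land in internal degree $p-1$. So the element survives to the abutment, which lies in internal degree $p$. This is a contradiction. \qed

\section{Regulator maps on algebraic varieties}\label{s5}

\subsection{Killing cohomology in the Zariski topology}

We use the following facts from Saito's theory \cite{S}.
\begin{itemize}
\item The derived categories of algebraic mixed Hodge modules have the six operations, compatibly with the underlying rational complexes. On a smooth variety, the objects whose underlying complex is a local system are the admissible variations.
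\item The groups $H^j(U,V)$ form a $\delta$-functor from admissible variations to graded-polarisable mixed Hodge structures. The functor $H^0$ is right adjoint to the functor of constant variations.
\item The space $F^0H^j(U,V)$ is the hypercohomology of $F^0$ of the de Rham complex of the direct image of $V$ on a compactification. For $U$ affine, restriction to $U$ therefore gives a morphism of $\delta$-functors
$$
\rho:F^0H^j(U,V)\lra H^j\Gamma(U,F^0\DR(V)).
$$
\end{itemize}
For $V=\Q(n)$ and $j=n$, the map $\rho$ is Deligne's identification $F^nH^n(U,\C)=\Omega^n_{\log}(U)$; see \cite{D71}.

\begin{lemma}\label{artin}
Let $V$ be a local system, or an admissible variation, on a smooth variety $U$. Let $x\in U$ be a closed point. There are a Zariski neighbourhood $U'$ of $x$ and an embedding $V|_{U'}\hra V'$ in the same category such that $H^j(U,V)\to H^j(U',V')$ is zero for all $j\geq1$.
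\end{lemma}

\begin{proof}
We use induction on $\dim U$; dimension zero is trivial. By \cite[XI, 3.3]{SGA}, after shrinking $U$ there is an elementary fibration $f:U\to S$ with $S$ smooth. This means that $U$ is the complement of a nonempty finite \'etale divisor in a smooth projective curve over $S$.

Choose a hyperplane section of this curve which meets the fibre over $f(x)$ transversally and inside $U$. After shrinking $S$, it is a closed subvariety $Z\subset U$ which is finite, \'etale and surjective over $S$. Let $k:U-Z\hra U$ be the inclusion.

The pair $(U,Z)$ is topologically locally trivial over $S$. Its fibres are connected affine curves with a nonempty finite subset. Hence ${\rm R}f_*k_!k^*V=N[-1]$ for a local system $N$. Let $V_1$ be the cone of the composition $f^*N[-1]\to k_!k^*V\to V$. It is an extension of $f^*N$ by $V$.

By adjunction, the composition $N\to{\rm R}^1f_*V\to{\rm R}^1f_*V_1$ is zero. The first map is surjective, so the second is zero. By the Leray spectral sequence, the image of $H^j(U,V)$ in $H^j(U,V_1)$ comes from $H^j(S,f_*V_1)$.

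By induction, after shrinking $S$ there is an embedding $f_*V_1\hra N'$ killing these groups for $j\geq1$. Take for $V'$ the push-out of $V_1\leftarrow f^*f_*V_1\hra f^*N'$. All these operations make sense for mixed Hodge modules, so the argument covers both cases.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

It suffices to work with stalks at a closed point $x$. All categories, spaces of sections and cohomology groups below are direct limits over the affine Zariski neighbourhoods $U$ of $x$. We write $H^j(V):=\varinjlim H^j(U,V)$.

\paragraph{Step 1. The exponential complex.}
By Proposition \ref{sections}, $H^j\Gamma(\E(V))=\Ext^j_{\Loc}(\Q,V)$. By Lemmas \ref{artin} and \ref{delta}, this group maps isomorphically to $H^j(V)$. This is the first assertion.

Recall that $\Q_{\cal DB}(n)$ is given on $U$ by
$$
{\rm Cone}\Bigl({\rm R}\Gamma(U,\Q(n))\oplus{\rm R}\Gamma(\overline U,\Omega^{\geq n}(\log))\lra{\rm R}\Gamma(U,\Omega^\bullet)\Bigr)[-1].
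$$
We use Godement resolutions, replace $\Q(n)$ by $\E(\Q(n))$, and pass to the limit over compactifications $\overline U$. Then $\GL(n)$ maps to this complex functorially.

On the Betti and de Rham terms the map is a quasi-isomorphism. On the remaining term it is the inclusion of $\Omega^n_{\log}(U)[-n]=\tau_{\leq n}{\rm R}\Gamma(\overline U,\Omega^{\geq n}(\log))$. So $\GL(n)\to\tau_{\leq n}\Q_{\cal DB}(n)$ is a quasi-isomorphism.

Put $H^j:=H^j(\Q(n))$. For $i\leq n$ we obtain an exact sequence
\begin{equation}\label{seq1}
0\lra H^{i-1}_\C/H^{i-1}_\Q\lra H^i(\GL(n))\lra H^i_\Q\cap F^0H^i\lra0 .
\end{equation}

\paragraph{Step 2. The cobar complex.}
Let $\cT$ be the category of germs of admissible variations, and put $R^\bullet(V):=H^0(I^\bullet(V))$. The functor $H^0$ has an exact left adjoint, so it preserves injectives. Thus $R^\bullet(V)$ is a complex of injective ind-objects in the category of graded-polarisable mixed Hodge structures, and
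$$
C(V)=\Hom(\Q(0),R^\bullet(V)).
$$
By Lemma \ref{artin}, the functors $H^j$ with $j\geq1$ vanish on injectives. So the cohomology of $R^\bullet(V)$ is $H^\bullet(V)$.

The groups $\Ext^{\geq2}$ of graded-polarisable mixed Hodge structures vanish \cite{B86}. For $V=\Q(n)$ we therefore get
\begin{equation}\label{seq2}
0\lra\Ext^1(\Q(0),H^{i-1})\lra H^i(C_{\rm ad}(n))\lra\Hom(\Q(0),H^i)\lra0 .
\end{equation}

\paragraph{Step 3. Comparison of (\ref{seq1}) and (\ref{seq2}).}
The map $P$ is induced by a map of sheaves, so it extends to $R^\bullet(V)\to\Gamma(\E(V))$. Extend $\Omega P$ to $R^\bullet(V)_\C$ by linearity. The space $F^0R^k(V)$ is spanned by symbols in which $\mu$ is a flat complex linear map preserving $F$. By (\ref{griff}), $\Omega P$ sends it to $\Gamma(F^0\DR(V))$.

We get morphisms of $\delta$-functors
$$
H^j(V)\lra H^j\Gamma(\E(V))=H^j(V),\qquad F^0H^j(V)\lra H^j\Gamma(F^0\DR(V)).
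$$
Their sources are effaceable for $j\geq1$. In degree $0$ they are the identity and $\rho$. By Lemma \ref{delta} they are the identity and $\rho$ in all degrees. In particular, the form $\Omega P(c)$ is logarithmic for every $n$-cocycle $c$ of $C_{\rm ad}(n)$. So the period morphism maps $\tau_{\leq n}C_{\rm ad}(n)$ into $\GL(n)$.

Let $i\leq n$. Then $H^i$ has weights $\leq0$. So the right hand terms of (\ref{seq1}) and (\ref{seq2}) coincide, and the induced map between them is the identity.

The structure $H^{i-1}$ has negative weights, and $F^0H^{i-1}=0$. Carlson's isomorphism \cite{C} thus reads
$$
\Ext^1(\Q(0),H^{i-1})=H^{i-1}_\C/H^{i-1}_\Q .
$$
Let $c$ be a cocycle whose class lies in the left hand term of (\ref{seq2}). Write $c=dy=dy'$, with $y\in R^{i-1}$ rational and $y'\in F^0R^{i-1}$. The Carlson invariant of $c$ is $\pm[y-y']$.

On the other hand, subtracting the differential of $(Py,\Omega Py',0)$ shows that the period $(Pc,\Omega Pc,0)$ is cohomologous to $(0,0,\pm\Omega P(y-y'))$. So the map of the left hand terms is Carlson's isomorphism, up to sign. The five lemma completes the proof. \qed

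\subsection{Proof of Corollary \ref{D1}}

1. As usual, we view Beilinson's regulator \cite{B84} as a morphism $\Q_{\cal M}(n)\to\Q_{\cal DB}(n)$ in the derived category of Zariski sheaves on smooth varieties. The Suslin--Voevodsky complex $\Q_{\cal M}(n)$ lives in degrees $\leq n$. So the regulator factors uniquely through $\tau_{\leq n}\Q_{\cal DB}(n)$, and by Theorem \ref{D} through $\GL(n)$. Any morphism in the derived category is represented by a map of complexes after its source is replaced by a quasi-isomorphic complex.

2. The class $c_n^{\cal D}$ is the regulator of the motivic Chern class. So it lifts to $H^{2n}(BGL_N,\tau_{\leq n}\Q_{\cal DB}(n))$. The face maps are dominant, so we may restrict this class to the generic points of the $GL_N^p$.

The maps of Theorem \ref{D} commute with pull-backs. Hence the restricted class is the period of a cocycle in the total complex of the generic stalks of $\tau_{\leq n}C_{\rm ad}(n)$. These total complexes are the direct limits of the corresponding complexes over all generic parts. So the cocycle is defined on some generic part, and represents $c_n^{\cal D}$ on a possibly smaller one.

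3. The determinant $GL_N(\C)^p\to(\C^*)^p$ is an isomorphism on fundamental groups. By Proposition \ref{sections} it induces a quasi-isomorphism on global sections of $\E(\Q(n))$. The same then holds for the total complexes over all $p$.

So the class of any cocycle of global sections on $BGL_N$ is pulled back from $BGL_1$. In degree $2n$ it is a multiple of $c_1^n$. For $2\leq n\leq N$ the class $c_n$ is not such a multiple. \qed

\end{document}
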